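\documentclass{amsart}

\usepackage{amsthm,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}

\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\ZZ{\mathbb{Z}}

\title{On siblings in symmetric phylogenetic trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Billey, Konvalinka and Matsen gave a product formula for the number of
phylogenetic trees fixed by a permutation of the leaves. Fusy explained it
by a bijection that removes a longest cycle of leaves and marks an edge of
the remaining tree. We give a simpler proof of Fusy's theorem, which only
looks at the sibling of one leaf of the cycle. If that sibling is in the
cycle, the cycle is halved; if not, the cycle is deleted and an edge is
marked. This step is valid for any cycle, longest or not, and both parts of
the theorem follow by repeating it.
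\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a set of $n\geq 1$ labels. A \emph{phylogenetic tree} on $A$ is a
rooted tree whose leaves are the elements of $A$ and whose other vertices,
called nodes, each have two unordered children. We write $\cB[A]$ for the set
of these trees. An extra edge is planted above the root (its upper end is not
counted as a vertex), so that each of the $2n-1$ vertices is the lower end of
exactly one edge.

A permutation $\sigma$ of $A$ acts on $\cB[A]$ by renaming the leaves. Let
$\cB_\sigma[A]$ be the set of trees that it fixes, and let $\cE_\sigma[A]$ be
the set of pairs $(\gamma,e)$ with $\gamma\in\cB_\sigma[A]$ and $e$ any edge
of $\gamma$. The number $r_\lambda=|\cB_\sigma[A]|$ depends only on the list
$\lambda=(\lambda_1\geq\cdots\geq\lambda_\ell)$ of cycle lengths of $\sigma$.
This partition is called \emph{binary} when every part is a power of $2$. In
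that case Billey, Konvalinka and Matsen~\cite{BKM} proved that
\begin{equation}\label{eq:formula}
r_\lambda=\prod_{i=2}^{\ell}\bigl(2(\lambda_i+\cdots+\lambda_\ell)-1\bigr),
\end{equation}
by verifying that the product satisfies the recurrence obtained by splitting a
tree at its root. Gessel~\cite{Ge} derived~\eqref{eq:formula} from the cycle
index series, by iterating the binomial theorem. Fusy~\cite{Fu} proved the
following bijective statement, which is the subject of this note.

\begin{theo}[Fusy]\label{theo:main}
Let $\sigma$ be a permutation of $A$ whose cycle lengths are powers of $2$,
and let $c$ be a longest cycle. Let $A'=A\setminus c$, and let $\sigma'$ be
the permutation induced on $A'$.
\begin{itemize}
\item If $c$ is the only cycle, then $|\cB_\sigma[A]|=1$.
\item Otherwise there is an explicit bijection
\begin{equation}\label{eq:bij}
\cB_\sigma[A]\simeq\cE_{\sigma'}[A'].
\end{equation}
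\end{itemize}
\end{theo}

Since $|\cE_{\sigma'}[A']|=(2|A'|-1)\,|\cB_{\sigma'}[A']|$,
formula~\eqref{eq:formula} follows by induction on $\ell$.

The proof in~\cite{Fu} first settles the one-cycle case, by a separate
induction from the root. It then isolates the maximal subtrees having all
their leaves in $c$, determines how $\sigma$ and its powers act on these
subtrees, and uses the one-cycle case to rebuild them. Our proof needs none of
these steps. The idea is to stop requiring that $c$ be a longest cycle. One
may then halve $c$ and argue by induction, so that only the leaves of $c$,
their parents and their siblings are ever examined (Lemma~\ref{lem:step}).

The two moves that we use are not new. Deleting a leaf and marking the edge it
was attached to is R\'emy's operation~\cite{Re}. The alternative between
sibling and non-sibling leaves appears in Fusy's preliminary treatment of
cycles of length $2$, and in Zhang's count of the trees fixed by an
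involution~\cite[Lemma~4.1]{Zh}. What we add is that this alternative
suffices for all cycle lengths, and for both parts of the theorem. The
composite of our steps is the same map as Fusy's, so his random sampler for
tangled chains~\cite[Section~3]{Fu} applies unchanged.

The proof occupies Section~\ref{sec:proof} and uses no outside result.
Section~\ref{sec:periods} gives a by-product of the lemma, and
Section~\ref{sec:euler} an independent short derivation
of~\eqref{eq:formula}.

\section{Proof of Theorem~\ref{theo:main}}\label{sec:proof}

\subsection{Halving or deleting a cycle}
A permutation fixes a tree exactly when it extends to an automorphism of that
rooted tree. The extension is unique, because a vertex is determined by the
set of leaves below it, and we denote it by the same letter. It preserves
depth, and it maps siblings (the two children of a node) to siblings. The
\emph{period} of an edge is the size of its orbit.

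Fix any permutation $\sigma'$ of a finite set $A'$. For $m\geq 1$, let
$\ZZ_m$ be the set of integers modulo $m$, and let $\sigma_m$ be the
permutation of the disjoint union $A'\sqcup\ZZ_m$ that acts as $\sigma'$ on
$A'$ and as $i\mapsto i+1$ on $\ZZ_m$. Put
$$
\cX_m=\cB_{\sigma_m}[A'\sqcup\ZZ_m],\qquad
\cY_m=\{(\gamma',e)\in\cE_{\sigma'}[A']:\ e\text{ has period }m\}.
$$
We allow $A'=\emptyset$, in which case $\cY_m=\emptyset$. For odd $m$ we set
$\cX_{m/2}=\emptyset$.

\begin{lem}\label{lem:step}
If $|A'|+m\geq 2$, then $\cX_m\simeq\cX_{m/2}\sqcup\cY_m$.
\end{lem}

\begin{proof}
Let $\gamma\in\cX_m$. It has at least two leaves, so each leaf $i\in\ZZ_m$
has a sibling $v_i$. The vertices $v_i$ are distinct, and
$\sigma_m(v_i)=v_{i+1}$. We match the trees such that $v_0\in\ZZ_m$ with
$\cX_{m/2}$, and the other trees with $\cY_m$.

\medskip

\noindent{\bf Case $v_0\in\ZZ_m$.}
Here $v_i=i+v_0$ for all $i$. The sibling of $v_0$ is $0$, so $2v_0=0$. As
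$v_0\neq 0$, this forces $m$ to be even and $v_0=m/2$. Delete each pair of
siblings $\{i,i+m/2\}$, and label its parent by $i$ modulo $m/2$. The
automorphism acts on these new leaves by adding $1$, so the resulting tree is
in $\cX_{m/2}$.

Conversely, given a tree in $\cX_{m/2}$, give each leaf $j\in\ZZ_{m/2}$ two
children, namely the two elements of $\ZZ_m$ that reduce to $j$. Reduction
commutes with adding $1$, so we get a tree in $\cX_m$, with $v_0=m/2$. Each
operation undoes the other.

\medskip

\noindent{\bf Case $v_0\notin\ZZ_m$.}
Here no $v_i$ is in $\ZZ_m$, so the leaves $i\in\ZZ_m$ have distinct parents
$u_i$. No $v_i$ equals a $u_j$, since the $v_i$ all have the same depth $d$
and the $u_j$ have depth $d-1$. Delete each leaf $i$ with its edge, and erase
$u_i$ by merging its two remaining edges. The merged edge $e_i$ has lower end
$v_i$. We obtain a tree $\gamma'$ on $A'$, on which $\sigma_m$ induces an
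automorphism that permutes the $m$ distinct edges $e_i$ cyclically. Hence
$(\gamma',e_0)\in\cY_m$.

Conversely, given $(\gamma',e)\in\cY_m$, the edges $e_i=(\sigma')^i(e)$ for
$i\in\ZZ_m$ are well defined and distinct. Subdivide each $e_i$ by a new node
$u_i$, and attach the leaf $i$ to $u_i$. The automorphism $\sigma'$ extends by
$u_i\mapsto u_{i+1}$ and $i\mapsto i+1$. So we get a tree in $\cX_m$, in which
$v_0$ is a vertex of $\gamma'$ and thus is not in $\ZZ_m$. Again each
operation undoes the other.
\end{proof}

\subsection{Iterating the lemma}
Take $\sigma,c,A',\sigma'$ as in Theorem~\ref{theo:main}, with $c$ of length
$2^k$. Choose $a\in c$ and rename $\sigma^i(a)$ as $i\in\ZZ_{2^k}$, so that
$\cB_\sigma[A]=\cX_{2^k}$.

If $A'$ is empty, Lemma~\ref{lem:step} gives
$\cX_{2^k}\simeq\cX_{2^{k-1}}\simeq\cdots\simeq\cX_1$, and $\cX_1$ consists of
the tree with a single leaf.

If $A'$ is not empty, Lemma~\ref{lem:step} for $m=2^k,\ldots,2,1$ gives
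\begin{equation}\label{eq:iter}
\cX_{2^k}\simeq\cY_{2^k}\sqcup\cdots\sqcup\cY_2\sqcup\cY_1
=\{(\gamma',e)\in\cE_{\sigma'}[A']:\ (\sigma')^{2^k}(e)=e\}.
\end{equation}
Since $c$ is a longest cycle, every cycle length of $\sigma'$ divides $2^k$.
Thus $(\sigma')^{2^k}$ fixes every leaf of $\gamma'$, and therefore every
edge. The right-hand side of~\eqref{eq:iter} is then all of
$\cE_{\sigma'}[A']$, which proves~\eqref{eq:bij}. \qed

\section{Application to the periods of edges}\label{sec:periods}

The bijection~\eqref{eq:iter} was obtained without comparing $2^k$ to the
other cycle lengths, so it also gives information when the added cycle is
short. Let $\sigma'$ have a nonempty binary cycle-type $\mu$, let $m$ be any
power of $2$, and write $\mu\cup m$ for $\mu$ with one more part equal to
$m$. By~\eqref{eq:iter}, for a uniformly random tree in $\cB_{\sigma'}[A']$,
the expected number of edges whose period divides $m$ is
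$$
r_{\mu\cup m}/r_\mu,
$$
which is explicit by~\eqref{eq:formula}. For instance, the permutation
$(a,b)(x,y)$ fixes $r_{(2,2)}=3$ trees. They have $3$, $1$ and $1$ fixed
edges, for a total of $r_{(2,2,1)}=5$.

\section{Derivation of the formula by homogeneity}\label{sec:euler}

If only the numbers $r_\lambda$ are wanted, the computation
in~\cite[Section~6]{Ge} can be shortened too, by using Euler's identity for
homogeneous functions in place of the binomial expansions. Let
$Z=\sum_{\lambda\neq\emptyset}r_\lambda p_\lambda/z_\lambda$, where
$p_\lambda=p_{\lambda_1}p_{\lambda_2}\cdots$ is a monomial in variables $p_i$,
and $z_\lambda=\prod_i i^{n_i}n_i!$ if $\lambda$ has $n_i$ parts equal to $i$.
Splitting a tree at the root gives the standard
equation~\cite[Section~3]{Ge}
$$
Z=p_1+\tfrac12\bigl(Z^2+Z^{(2)}\bigr),
$$
where the superscript $(2)$ means that each $p_i$ is replaced by $p_{2i}$.
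As Gessel observes, $G=1-Z$ then satisfies $G=\sqrt{-2p_1+G^{(2)}}$. Fix
$m=2^k$ and set $p_i=0$ for $i>m$. Iterating, we find
$$
G=\sqrt{-2p_1+\sqrt{-2p_2+\cdots+\sqrt{-2p_{m/2}+\sqrt{q}}}},
\qquad q=1-2p_m,
$$
which is analytic near $p=0$ (for $m=1$, read $G=\sqrt q$). Multiply $q$ by
$t^m$, and each $p_i$ with $i<m$ by $t^i$. The radicals, from the innermost to
the outermost, are multiplied by $t^{m/2},t^{m/4},\ldots,t^{1/2}$.
Differentiating at $t=1$, and using
$q\,\partial_q=(p_m-\frac12)\,\partial_{p_m}$, we get
$$
m\,\partial_{p_m}G=2\sum_{i\leq m}i\,p_i\,\partial_{p_i}G-G.
$$
For a partition $\mu$ with parts at most $m$, the operator $m\,\partial_{p_m}$
sends $p_{\mu\cup m}/z_{\mu\cup m}$ to $p_\mu/z_\mu$, while
$\sum_i i\,p_i\,\partial_{p_i}$ multiplies $p_\mu$ by $|\mu|$. Comparing the
coefficients of $p_\mu/z_\mu$ gives $r_{(m)}=1$ for $\mu=\emptyset$, and
$r_{\mu\cup m}=(2|\mu|-1)\,r_\mu$ otherwise. These relations
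yield~\eqref{eq:formula}.

\end{document}
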